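\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathcal}
\def\eps{\varepsilon}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Escaping the devil on a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Conway's angel game on Cayley graphs. A sufficiently powerful angel is known to escape on the square grid, and Bowditch asked whether the same holds on every finitely generated group that is not virtually cyclic. We prove that it does, with no assumption on the growth or the presentation of the group.
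\end{abstract}

\maketitle

\section{Introduction}
The \emph{angel game}, which appears in the book of Berlekamp, Conway and Guy~\cite{bcg} and was popularised by Conway~\cite{conway}, is played by an angel and a devil on a connected, locally finite graph. The angel has a fixed \emph{power} $p\in\N$ and starts at a given vertex. The players take turns, beginning with the angel. On her turn, the angel must fly to another vertex at distance at most $p$. On his turn, the devil eats any one vertex other than the one she occupies. The angel may fly over eaten vertices but may never land on one. She wins if she can keep moving forever, and otherwise the devil wins.

The best-known question about this game is whether an angel of some power wins on the square grid. Bollob\'as and Leader~\cite{bl} and Kutz~\cite{kutz} showed that she wins in three dimensions, and the planar problem was then settled in her favour independently by Bowditch~\cite{bowditch}, G\'acs~\cite{gacs}, Kloster~\cite{kloster} and M\'ath\'e~\cite{mathe}.

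This paper is about the game on the Cayley graph of a finitely generated group. Changing the generating set changes distances by at most a constant factor, so whether an angel of some power wins depends only on the group. The devil traps every angel on $\Z$, and more generally on any \emph{virtually cyclic} group, that is, any group with a cyclic subgroup of finite index. Bowditch~\cite{bowditch} called a group \emph{diabolical} if the devil traps angels of all powers on it, and asked whether there are any other diabolical groups.

Many groups can be ruled out by transplanting a known strategy. The angel wins on the grid and on the binary tree, and hence on any group containing a bounded-to-one Lipschitz image of either. This takes care of the groups that contain $\Z^2$ or a free subsemigroup, and so, by a theorem of Chou~\cite{chou}, it answers the question for elementary amenable groups. Non-amenable groups are also easy to deal with. However, these arguments say nothing about an amenable group in which no grid or tree has been found. We answer Bowditch's question in full.

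\begin{theorem}\label{t:main}
Let $G$ be a finitely generated group. An angel of some finite power wins on a Cayley graph of $G$ if and only if $G$ is not virtually cyclic.
\end{theorem}

One step of our proof is a compactness argument, so we obtain no explicit bound on the power that is needed. On the other hand, we make no use of the solutions to the planar problem, which is the case $G=\Z^2$ of the theorem.

We expect that only the symmetry of the graph matters.

\begin{conjecture}\label{c:trans}
An angel of some finite power wins on every connected, locally finite, vertex-transitive graph of superlinear growth.
\end{conjecture}

In Section~\ref{s:proof}, we outline the angel's strategy and then prove Theorem~\ref{t:main}, assuming a lower bound on the size of the obstacles that she can meet. This bound is proved in Section~\ref{s:walls}. Section~\ref{s:end} contains some closing remarks.

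\section{Proof of the main result}\label{s:proof}
The idea behind our strategy comes from the work of Balister, Bollob\'as, Narayanan and Shaw~\cite{bbns} on a fast robber in the grid, which in turn builds on~\cite{bl,kutz}. Their robber works at a whole sequence of scales, and takes detours within detours. It takes many cops to force a detour at a large scale, and the proportion of time lost at each scale is so small that the losses are summable.

Their argument divides the grid into nested cells, and a general group has no useful division of this kind. We shall therefore measure the scale of an obstacle by the length of the shortest cycle that leads around it. Here is an outline. We first replace the angel by a player who grows a connected set. He advances along a geodesic ray, and keeps a record of the edges on which he has run into the devil. Whenever some cycle crosses these edges more often in one direction than in the other, he breaks off and works his way along such a cycle, always giving priority to the smallest scale. A detour at scale $L$ costs about $L$ moves of its own. We shall see that each such detour is preceded by the discovery of a fresh `wall', and that in the groups that matter a wall at scale $L$ has at least $L^2$ edges. The cost per eaten vertex is then of order $1/L$, which is summable over the dyadic scales. At the smallest scale, this is a form of the wall-following used in~\cite{bowditch,kloster,mathe}. The use of short cycles to control cutsets goes back to Babson and Benjamini~\cite{bb} and Tim\'ar~\cite{timar}.

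We begin with some notation. Let $\Sigma$ be a finite symmetric generating set of $G$ not containing the identity $o$, and put $\Delta=|\Sigma|$. The Cayley graph $\Gamma$ has edges $\{x,xs\}$ for $x\in G$ and $s\in\Sigma$, so $G$ acts on $\Gamma$ by left multiplication. The angel starts at $o$. We write $|x|$ for the distance from $o$ to $x$ and $B(x,r)$ for the closed ball of radius $r$ about $x$, and we set $B(r)=B(o,r)$ and $V(r)=|B(r)|$. For $Z\subset G$, let $\partial Z$ be the set of edges with exactly one end in $Z$. If $G$ is infinite and $t\ge1$, then let $\rad(t)$ be the least $r$ with $V(r)\ge t$, and note that $V(\rad(t))\le(\Delta+1)t$.

A group is \emph{virtually indicable} if some subgroup of finite index maps onto $\Z$. Every infinite, finitely generated, virtually solvable group has this property, as one sees from the first infinite quotient in the derived series of a solvable subgroup of finite index. We shall use the following results about an infinite, finitely generated group $G$.
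\begin{enumerate}[(F1)]
\item Every finite non-empty $Z\subset G$ satisfies $|\partial Z|\ge |Z|/(2\rad(2|Z|))$. This is due to Coulhon and Saloff-Coste~\cite{csc}.
\item If $G$ is not virtually nilpotent, then $\rad(t)=t^{o(1)}$ as $t\to\infty$. This is Gromov's theorem~\cite{gromov} in the form given by van den Dries and Wilkie~\cite{vddw}. Together with the growth formula for nilpotent groups~\cite{bass}, it shows that $\rad(t)=O(\sqrt t)$ whenever $G$ is not virtually cyclic.
\item If $G$ is amenable and not virtually cyclic, then $\Gamma$ is \emph{one-ended}: deleting finitely many edges always leaves exactly one infinite component. This follows from Stallings' theorem~\cite{stallings}.
\end{enumerate}

Next, we describe the \emph{building game} with parameter $\eps>0$. Two players, Builder and Blocker, own disjoint sets of vertices $S$ and $D$ respectively, and a vertex in neither set is \emph{free}. Initially, $S=\{o\}$ and $D=\emptyset$. In each round, Builder adds to $S$ a free vertex adjacent to $S$, and then Blocker adds to $D$ any number of free vertices, subject to the condition $|D|\le\eps|S|$. Builder wins if he can always move.

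A closely related game was studied by Feldheim and Israeli~\cite{fi}. The following reduction is in the spirit of M\'ath\'e's `nice devil'~\cite{mathe}.

\begin{proposition}\label{p:reduce}
If Builder wins on $\Gamma$ with parameter $\eps$, then the angel of power $p$ wins on $\Gamma$ for every integer $p\ge2/\eps$.
\end{proposition}
\begin{proof}
The devil can only win in finite time, so the angel game is determined. Suppose that the devil has a winning strategy $\sigma$. We use it to play as Blocker against a winning strategy of Builder.

Call $o$ a \emph{beacon}. Whenever Builder adds a vertex $v$ at distance at least $p$ from all the existing beacons, declare $v$ to be a beacon as well. Thus every vertex of $S$ is always within distance $p-1$ of a beacon. A new beacon is therefore at distance exactly $p$ from some earlier beacon, which we call its parent. Let $o=a_0,a_1,\dots,a_j=v$ be the line of ancestors of a new beacon $v$. Blocker looks up the vertex that $\sigma$ eats in reply to the moves $a_1,\dots,a_j$, and adds it to $D$ if it is free. He makes no other moves. By induction, $a_1,\dots,a_j$ is a legal sequence of moves against $\sigma$: the replies to $a_1,\dots,a_{j-1}$ were all in $S\cup D$ before $a_j$ was added, whereas $a_j$ was free.

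Suppose that there are $q\ge2$ beacons. Since $S$ is connected, each beacon has at least $p/2$ vertices of $S$ at distance less than $p/2$ from it, and these sets of vertices are disjoint. Hence $|D|\le q\le 2|S|/p\le\eps|S|$, and Blocker's moves are legal.

Builder plays forever, so the beacons form an infinite, locally finite tree. By K\"onig's lemma, this tree has an infinite branch. The branch is an infinite legal play against $\sigma$, which is a contradiction.
\end{proof}

We also need to know that a long set has a large boundary.

\begin{proposition}\label{p:long}
If $G$ is not virtually cyclic, then there is a $c>0$ such that $|\partial Z|\ge c\,|\{|z|:z\in Z\}|$ for every finite $Z\subset G$.
\end{proposition}
\begin{proof}
By (F1) and (F2), there is a $c_0>0$ such that $|\partial Y|\ge c_0\sqrt{|Y|}$ for all finite $Y\subset G$. Put $\alpha=\min\{1,c_0/(6\Delta)\}$ and $J=\{|z|:z\in Z\}$. For an interval $I$ of integers, let $Z_I=\{z\in Z:|z|\in I\}$, and let $\beta(I)$ be the number of edges of $\partial Z$ with an end in $Z_I$.

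We claim that each $i\in J$ lies in an interval $I$ with $\beta(I)\ge c_0\alpha|I|/4$. Suppose not, and put $I_t=[i-t,i+t]$ and $v_t=|Z_{I_t}|$. Each edge leaving $Z_{I_t}$ either belongs to $\partial Z$ or ends in $Z_{I_{t+1}}\setminus Z_{I_t}$, so
\[
c_0\sqrt{v_t}\le\beta(I_t)+\Delta(v_{t+1}-v_t)\le \frac{c_0\alpha(t+1)}{2}+\Delta(v_{t+1}-v_t).
\]
If $v_t\ge\alpha^2(t+1)^2$, then this gives $v_{t+1}\ge v_t+3\alpha^2(t+1)\ge\alpha^2(t+2)^2$. As $v_0\ge1$, it follows that $v_t\to\infty$, which is impossible since $Z$ is finite.

Now take a minimal cover of $J$ by intervals of this kind. No integer lies in three of them, so $2|\partial Z|\ge c_0\alpha|J|/4$.
\end{proof}

We can now say what a wall is. A \emph{cochain} is a finitely supported, integer-valued function $\omega$ on the directed edges of $\Gamma$ such that $\omega(u,v)=-\omega(v,u)$. Its \emph{size} is the number of undirected edges on which it is non-zero. For a walk $C$, we write $\omega(C)$ for the sum of $\omega$ along $C$. We say that $\omega$ is \emph{$L$-closed} if $\omega(C)=0$ for every closed walk $C$ of length at most $L$, and \emph{exact} if $\omega(C)=0$ for every closed walk $C$. An \emph{$L$-wall} is a cochain that is $L$-closed but not exact. Finally, $\Gamma$ is \emph{thick} if there is an $L_0\in\N$ such that for all integers $L\ge L_0$, every $L$-wall has size at least $L^2$.

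The strategy itself is contained in the next lemma.

\begin{lemma}\label{l:main}
If $\Gamma$ is one-ended and thick, then Builder wins on $\Gamma$ for some $\eps>0$.
\end{lemma}
\begin{proof}
Put $L_k=2^kL_0$ for $k\ge1$, and fix a geodesic ray $\gamma$ starting at $o$. At the start of each of Builder's turns, define a cochain $\omega$ by setting $\omega(u,v)=1=-\omega(v,u)$ on every edge with $u\in S$ and $v\in D$, and $\omega=0$ on all other edges. The size of $\omega$ is at most $\Delta|D|$. Once $\omega$ is non-zero on an edge, its value there never changes.

Observe that if $C$ is a closed walk with $\omega(C)\ne0$, then $C$ contains a free vertex adjacent to $S$. Indeed, $C$ enters $S$ as often as it leaves $S$, so if all these steps came from or went to $D$, then we would have $\omega(C)=0$.

Builder plays as follows. If $\omega$ is exact, then he adds a free vertex of $\gamma$ adjacent to $S$, provided that there is one. Otherwise, let $k\ge0$ be least such that $\omega$ is not $L_k$-closed. In this case, he makes a \emph{detour move at level $k$}. For each level, he keeps in mind one closed walk $C_k$ of length at most $L_k$. If he has not yet chosen $C_k$, or if $\omega(C_k)$ is now zero, then he first chooses a new $C_k$ with $\omega(C_k)\ne0$. He then adds a free vertex of $C_k$ adjacent to $S$.

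Let us bound the number of detour moves made up to any given time in terms of the set $D$ at that time. A vertex added at level $0$ lies within distance $L_0$ of $D$, so there are at most $V(L_0)|D|$ moves at level $0$.

Now fix $k\ge1$. Let $\omega_1,\dots,\omega_q$ be the values of $\omega$ on the successive turns at which a new $C_k$ is chosen, and put $\omega_0=0$. Each $\omega_i$ is $L_{k-1}$-closed, since lower levels take priority. We claim that $\omega_i-\omega_{i-1}$ is not exact for any $1\le i\le q$. This is clear for $i=1$. For $i\ge2$, the walk $C_k$ that is being discarded satisfies $\omega_{i-1}(C_k)\ne0$ and $\omega_i(C_k)=0$. Thus the $q$ differences are $L_{k-1}$-walls. Their supports are disjoint, so thickness gives $qL_{k-1}^2\le\Delta|D|$. Each choice of $C_k$ is used for at most $L_k$ moves, as each such move adds one of its vertices to $S$. Hence the total number of detour moves is at most
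\[
V(L_0)|D|+\sum_{k\ge1}\frac{L_k}{L_{k-1}^2}\,\Delta|D|\le K|D|,
\]
where $K=V(L_0)+4\Delta$.

Suppose that at some point the strategy does not provide a move. Then $\omega$ is exact, and no free vertex of $\gamma$ is adjacent to $S$. Choose $h\colon G\to\Z$ with $h(o)=0$ and $\omega(u,v)=h(u)-h(v)$ for all edges. Since $S$ is connected, $h=0$ on $S$. The last vertex of $\gamma$ in $S$ is followed by a vertex of $D$, so $h=-1$ on all the later vertices of $\gamma$. Consequently, the set $Z=\{x:h(x)\ge0\}$ contains $S$ and has infinite complement, and $\partial Z$ lies in the support of $\omega$. As $\Gamma$ is one-ended, $Z$ is finite and $G$ is not virtually cyclic. Proposition~\ref{p:long} now shows that $c|S\cap\gamma|\le|\partial Z|\le\Delta|D|$. Every vertex of $S\setminus\gamma$ was added by a detour move, so
\[
|S|\le(K+\Delta/c)|D|.
\]
This cannot happen if $\eps<(K+\Delta/c)^{-1}$.
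\end{proof}

It remains to find out which groups are thick. Let us say that a group \emph{contains a free subsemigroup} if it has elements $a$ and $b$ such that distinct positive words in $a$ and $b$ represent distinct elements. The first half of the next proof is an argument of Milnor~\cite{milnor} and Rosset~\cite{rosset}.

\begin{proposition}\label{p:indicable}
Let $H$ be a finitely generated group that maps onto $\Z$ and contains no free subsemigroup. Then $H$ has a thick Cayley graph.
\end{proposition}
\begin{proof}
Let $N$ be the kernel of the map, and let $t\in H$ map to $1$. Given $a\in N$, write $a_i=t^iat^{-i}$. Two distinct positive words in $t$ and $at$ represent the same element. They have the same length, say $n$, and after cancelling we may assume that they differ in their first letters and in their last letters. Each of them can be rewritten as $a_0^{e_0}\cdots a_{n-1}^{e_{n-1}}t^n$ with $e_i\in\{0,1\}$. Hence $a_{n-1}\in\langle a_0,\dots,a_{n-2}\rangle$ and $a_0\in\langle a_1,\dots,a_{n-1}\rangle$. Conjugating by powers of $t$, we see that $a_i\in\langle a_0,\dots,a_{n-1}\rangle$ for all $i\in\Z$. Since $N$ is generated by the $\langle t\rangle$-conjugates of finitely many elements, $N$ has a finite symmetric generating set $\Sigma_N$.

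Consider the Cayley graph of $H$ with respect to $\Sigma_N\cup\{t,t^{-1}\}$. For each $s\in\Sigma_N$, fix a word $w_s$ over $\Sigma_N$ representing $t^{-1}st$. Take $L_0$ to be larger than the length of every $w_s$ by at least three. We show that every $L_0$-closed cochain $\omega$ is exact, so that there are no $L$-walls at all for $L\ge L_0$.

Let $C$ be a closed walk starting at $x$, regarded as a word. The value $\omega(C)$ is unchanged if we replace $st$ by $tw_s$, replace $t^{-1}s$ by $w_st^{-1}$, or insert or delete $tt^{-1}$ or $t^{-1}t$. Working from left to right, we can use these operations to bring the word into the form $t^iut^{-j}$, where $i,j\ge0$ and $u$ is a word over $\Sigma_N$. As $C$ is closed, $i=j$. We can also increase $i$ as much as we like, by repeatedly inserting $tt^{-1}$ after $u$ and moving the new letter $t$ to the left. Now $\omega(C)$ is the sum of $\omega$ around a closed walk inside the coset $xt^iN$. When $i$ is large, this coset misses the support of $\omega$, so $\omega(C)=0$.
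\end{proof}

The other case is harder, and we postpone its proof to Section~\ref{s:walls}.

\begin{theorem}\label{t:thick}
If $G$ is an infinite, finitely generated, amenable group that is not virtually indicable, then every Cayley graph of $G$ is thick.
\end{theorem}

We are now in a position to deduce our main result.

\begin{proof}[Proof of Theorem~\ref{t:main}]
First suppose that $G$ is virtually cyclic, so that $V(r)\le Mr$ for some $M$ and all $r\ge1$. Given $p$, take an integer $J>2Mp$. For some $J\le j<2J$, the set $B((j+1)p)\setminus B(jp)$ has at most $2Mp$ vertices. The devil can eat all of them before the angel leaves $B(jp)$. She is then confined to a finite set, and loses.

Now suppose that $G$ is not virtually cyclic. By Proposition~\ref{p:reduce}, it is enough to show that Builder wins on some Cayley graph of $G$ for some $\eps>0$.

If $G$ is not amenable, then there is a $c>0$ such that $|\partial S|\ge c|S|$ for all finite $S$. Builder can only be stuck if $|\partial S|\le\Delta|D|$, so he wins when $\eps<c/\Delta$.

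If $G$ contains a free subsemigroup, then we include its two generators in $\Sigma$. The positive words in them form a binary tree in $\Gamma$ rooted at $o$. A subtree with $n$ vertices containing the root has $n+1$ neighbours in this tree, so Builder wins with $\eps=1$ by staying in the tree.

We may therefore assume that $G$ is amenable and contains no free subsemigroup. If $G$ is not virtually indicable, then $\Gamma$ is one-ended by (F3) and thick by Theorem~\ref{t:thick}, and Lemma~\ref{l:main} applies. Otherwise, some subgroup $H$ of finite index maps onto $\Z$. By (F3), Proposition~\ref{p:indicable} and Lemma~\ref{l:main}, Builder wins on a Cayley graph of $H$. This is a subgraph of a Cayley graph of $G$, and Builder wins on the latter by staying inside the subgraph.
\end{proof}

\section{Lower bounds for walls}\label{s:walls}
In this section, we prove Theorem~\ref{t:thick}. A small wall gives a small cut in a large ball. We take such a cut to be as small as possible. Since its size is only polynomial in the radius, we can choose the radius so that all its nearby translates are almost as small. Minimum cuts can only cross in very restricted ways, and we show that an amenable group can only permute them non-trivially if it virtually maps onto $\Z$.

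The two counting inequalities that we use for crossing cuts are those behind the cactus theorem of Dinits, Karzanov and Lomonosov~\cite{dkl}. The idea of studying a group through the translates of a minimum cut is due to Dunwoody~\cite{dunwoody}. For related work on small sets that separate an entire Cayley graph, see Bensaid, Genevois and Tessera~\cite{bgt}.

We start with the algebraic part of the argument. It relies on two further results.
\begin{enumerate}[(F1)]
\setcounter{enumi}{3}
\item A finitely generated amenable subgroup of $\mathrm{GL}_n(\mathbb{C})$ is virtually solvable. This follows from the Tits alternative~\cite{tits}.
\item A non-trivial, finitely generated, amenable, left-orderable group maps onto $\Z$. This is a theorem of Morris~\cite{morris}.
\end{enumerate}
The automorphism group of a linearly ordered set is left-orderable: well-order the set, and compare two automorphisms at the first point where they differ. So (F5) tells us that if a finitely generated amenable group does not map onto $\Z$, then all its order-preserving actions on linearly ordered sets are trivial.

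Let us say that three sets \emph{shear} four distinct points if they induce all three of the partitions of these points into two pairs.

\begin{lemma}\label{l:fixed}
Let $G$ be a finitely generated amenable group that is not virtually indicable. Suppose that $G$ acts on a set $\Omega$, preserving an algebra $\C{A}$ of subsets of $\Omega$ and a finitely additive probability measure $\mu$ on $\C{A}$. Let $\C{T}\subset\C{A}$ be a family such that
\begin{enumerate}[\upshape(i)]
\item if $X,Y\in\C{T}$, $X\cap Y\ne\emptyset$ and $X\cup Y\ne\Omega$, then $X\cap Y\in\C{T}$, and
\item no three members of $\C{T}$ shear any four points.
\end{enumerate}
If $\mu(A)=1/2$ and $gA\in\C{T}$ for all $g\in G$, then the stabiliser of $A$ has finite index in $G$.
\end{lemma}
\begin{proof}
We first show that the translates of $A$ are totally bounded in the pseudometric $\mu(X\triangle Y)$, by an argument of Dudley~\cite{dudley}. Suppose that $N\ge2$ translates are at mutual distances at least $\delta>0$. Sample $k=\lceil2\delta^{-1}\log N\rceil$ atoms of the finite algebra that they generate, independently according to $\mu$, and pick a point in each. A given pair of translates agrees on these points with probability at most $(1-\delta)^k\le N^{-2}$. So there is a set of at most $k$ points on which all $N$ translates differ. By (ii), $\C{T}$ shatters no set of four points, so the Sauer--Shelah lemma gives $N\le(k+1)^3$. This bounds $N$ in terms of $\delta$.

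The group $G$ acts unitarily on the Hilbert space obtained by completing the $\C{A}$-simple functions in the $L^2(\mu)$ seminorm, and we have just seen that the indicator $1_A$ has a precompact orbit. On the closed span of this orbit, the action therefore factors through a strongly continuous representation of a compact group. By the Peter--Weyl theorem, there is a vector $v$ in a finite-dimensional invariant subspace with $\|v-1_A\|<1/6$. The image of $G$ in the general linear group of this subspace is virtually solvable by (F4), and is not virtually indicable, so it is finite. The kernel $G_0$ thus has finite index in $G$, and for all $g\in G_0$ we have
\[
\mu(gA\triangle A)=\|g1_A-1_A\|^2<1/9.
\]

Write $\C{O}=\{gA:g\in G_0\}$. We claim that any $A_1,\dots,A_k\in\C{O}$ have a common point. Put $E_i=A\setminus A_i$, and take a minimal subfamily of these sets with the same union as the whole family. Suppose that it has three members, say $E_1$, $E_2$ and $E_3$. For $i=1,2,3$, choose $x_i\in E_i$ lying in neither of the other two. Since $\mu(A_1\cup A_2\cup A_3)\le1/2+3/9<1$, there is also a point $x_0$ outside $A_1\cup A_2\cup A_3$. Then $A_1,A_2,A_3$ shear $x_0,\dots,x_3$, contrary to (ii). Hence $\mu(E_1\cup\dots\cup E_k)\le2/9<\mu(A)$, which proves the claim. Shearing is unaffected by taking complements, so the same argument shows that the complements of $A_1,\dots,A_k$ have a common point.

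For $x,y\in\Omega$, write $x\preceq y$ if every member of $\C{O}$ containing $y$ also contains $x$. This is a $G_0$-invariant preorder. Let $P$ be the associated partially ordered set of equivalence classes. Suppose that $x_1,x_2,x_3$ are pairwise incomparable. For $i\ne j$, choose $A_{ij}\in\C{O}$ containing $x_i$ but not $x_j$. These six sets have a common point $x_0$, and do not cover $\Omega$. By (i), the set $X_i=\bigcap_{j\ne i}A_{ij}$ belongs to $\C{T}$, and it meets $\{x_0,\dots,x_3\}$ in exactly $\{x_0,x_i\}$. This contradicts (ii). So $P$ has no antichain of size three, and by Dilworth's theorem~\cite{dilworth} it is a union of two chains.

Consider the graph on $P$ in which incomparable elements are adjacent. It is bipartite. If $x$ lies outside a component of this graph, then $x$ is either below every element of the component or above every one, since $x$ cannot lie between two incomparable elements. The components are therefore linearly ordered, and by (F5), $G_0$ preserves each of them. Each component has a unique bipartition, the classes of which are chains. A subgroup of index at most two in $G_0$ preserves both classes, and by (F5) again, this subgroup fixes the component pointwise.

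Let $G_1$ be the intersection of all the subgroups of index at most two in $G_0$. It has finite index, since $G_0$ is finitely generated, and it acts trivially on $P$. As $A$ is a union of equivalence classes, $G_1$ stabilises $A$.
\end{proof}

For the rest of this section, we fix a group $G$ as in Theorem~\ref{t:thick}, and suppose for a contradiction that its Cayley graph $\Gamma$ is not thick. Then for infinitely many $L$, there is an $L$-wall of size less than $L^2$. We consider only such $L$, always assumed to be large, and our asymptotic notation refers to the limit $L\to\infty$. Put
\[
r=\rad(2L^3),\qquad r'=\rad(L^8),\qquad\rho=\lfloor\sqrt L\rfloor,
\]
and let $b$ be the largest integer with $V(b)\le\log L$. Note that $b\to\infty$. Also, $G$ is not virtually nilpotent, so $r$, $r'$ and $b$ are all $L^{o(1)}$ by (F2). We write $\partial_RZ$ for the set of edges of $\partial Z$ with both ends in $B(R)$.

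\begin{lemma}\label{l:cut}
There are integers $R\ge L/4$ and $1\le m\le L^2$, a set $U\subset G$ and a probability measure $\nu$ on $G$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item For all $g\in B(\rho)$, we have $|\partial_R(gU)|\le m$.
\item If $Z\subset G$ and its complement each contain a ball of radius $r$ centred in $B(\rho)$, then $|\partial_RZ|\ge(1-o(1))m$.
\item The set $U$ and its complement each contain a ball of radius $r'$ centred in $B(L^{o(1)})$.
\item The measure $\nu$ is supported on $B(r')$ and gives mass at most $L^{-7}$ to each vertex. Moreover, $\nu(U)=1/2+o(1)$, and $\nu(sZ)=\nu(Z)+o(1)$ for all $s\in\Sigma$ and $Z\subset G$.
\end{enumerate}
The error terms do not depend on $Z$.
\end{lemma}
\begin{proof}
Call a set $Z$ \emph{balanced at $x$} if both $Z$ and its complement have at least $L^3$ vertices in $B(x,r+1)$. Observe that this holds if $Z$ contains at least half of $B(x,r)$ and at most half of $B(y,r)$ for some neighbour $y$ of $x$. For $R\ge r+1$, let $m(R)$ be the minimum of $|\partial_RZ|$ over all sets $Z$ balanced at $o$. This is a non-decreasing function of $R$, and $m(R)\ge1$ because balls are connected.

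Put $R_0=\lfloor(L-1)/2\rfloor$. We first show that $m(R_0)<L^2$. Let $\omega$ be an $L$-wall of size less than $L^2$. For $x\in G$ and $u\in B(x,R_0)$, let $f_x(u)$ be the sum of $\omega$ along a geodesic from $x$ to $u$. As $\omega$ is $L$-closed, $f_x$ is well defined, and $f_x(v)-f_x(u)=\omega(u,v)$ for every edge inside $B(x,R_0)$. In particular, if $y$ is adjacent to $x$, then $f_x=\omega(x,y)+f_y$ on $B(y,r)$. Let $\ell(x)$ be the least integer such that $f_x\le\ell(x)$ on at least half of $B(x,r)$. Since $\omega$ is not exact, we cannot have $\omega(x,y)=\ell(x)-\ell(y)$ on every edge. Hence there are adjacent $x$ and $y$ with $\ell(x)-\omega(x,y)<\ell(y)$. The set
\[
Z=\{u\in B(x,R_0):f_x(u)\le\ell(x)\}
\]
contains at least half of $B(x,r)$ and less than half of $B(y,r)$, so it is balanced at $x$. Every edge of $\partial Z$ inside $B(x,R_0)$ is in the support of $\omega$. Translating by $x^{-1}$, we get $m(R_0)<L^2$.

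The interval $[L/4,R_0]$ contains at least $\sqrt L/20$ consecutive intervals of length $3\rho$ with integer endpoints. So we can choose $R$ with $[R-\rho,R+2\rho]\subset[L/4,R_0]$ and
\[
m(R+2\rho)\le L^{40/\sqrt L}\,m(R-\rho)=(1+o(1))\,m(R-\rho).
\]
Put $m=m(R+2\rho)$, and let $U_0$ be a set attaining this minimum. Then
\begin{equation}\label{e:translates}
|\partial_R(gU_0)|\le m\qquad\text{for all }g\in B(2\rho).
\end{equation}

To prove (b), walk inside $B(\rho)$ from the centre of the ball in $Z$ to the centre of the ball in its complement. Let $z$ be the last vertex on this walk for which $Z$ contains at least half of $B(z,r)$. Then $Z$ is balanced at $z$. Since $B(z,R-\rho)\subset B(R)$, we have $|\partial_RZ|\ge m(R-\rho)$, as required.

Next, we find a large ball in $U_0$. Put $u_j=|U_0\cap B(j)|$, so that $u_{r+1}\ge L^3$, and put $\lambda=\rad(2L^{11})=L^{o(1)}$. For $j<R$, each edge leaving $U_0\cap B(j)$ either belongs to $\partial_RU_0$ or ends in $U_0\cap(B(j+1)\setminus B(j))$. As long as $L^3\le u_j\le L^{11}$, it follows from (F1) that
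\[
\Delta(u_{j+1}-u_j)\ge\frac{u_j}{2\lambda}-L^2\ge\frac{u_j}{4\lambda}.
\]
Hence $u_j>L^{11}$ for some $j\le r+1+O(\lambda\log L)=L^{o(1)}$. If $x\in U_0\cap B(j)$ and $B(x,r')\not\subset U_0$, then $B(x,r')$ contains an edge of $\partial_RU_0$. There are at most $L^2V(r')=O(L^{10})$ such vertices $x$. So there is an $x\in B(L^{o(1)})$ with $B(x,r')\subset U_0$. In the same way, there is a $y\in B(L^{o(1)})$ with $B(y,r')\cap U_0=\emptyset$.

Since $G$ is amenable and $b\to\infty$, there is a non-empty set $\Phi\subset B(b)$ with $|s\Phi\triangle\Phi|=o(|\Phi|)$ for all $s\in\Sigma$. Let $\nu$ be the law of $\phi w$, where $\phi$ and $w$ are independent and uniformly distributed on $\Phi$ and $B(\rad(L^7))$ respectively. Then $\nu$ gives mass at most $L^{-7}$ to each vertex, and $\nu(sZ)=\nu(Z)+o(1)$ uniformly in $Z$. It is supported on a ball about $o$ with $O(L^7\log L)$ vertices, and hence on $B(r')$.

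Consequently, $\nu(x^{-1}U_0)=1$ and $\nu(y^{-1}U_0)=0$. As $z$ walks from $x$ to $y$ along geodesics through $o$, the quantity $\nu(z^{-1}U_0)$ changes by $o(1)$ at each step, since $(zs)^{-1}U_0=s^{-1}(z^{-1}U_0)$. Thus $\nu(z^{-1}U_0)=1/2+o(1)$ for some $z\in B(L^{o(1)})$. The set $U=z^{-1}U_0$ satisfies (c) and (d), and it satisfies (a) by~\eqref{e:translates}.
\end{proof}

To finish, we pass to a limit in which the translates of $U$ become minimum cuts.

\begin{proof}[Proof of Theorem~\ref{t:thick}]
Apply Lemma~\ref{l:cut} along a sequence $L_n\to\infty$, and attach the subscript $n$ to the resulting objects. Fix a non-principal ultrafilter on $\N$. The phrase `almost all $n$' and the limits denoted by $\lim$ refer to this ultrafilter.

Let $\Omega$ be the set of sequences $(x_n)$ in $G$ such that $|x_n|=o(\rho_n)$ and such that, for each $g\in G$, the ball $B(x_n,r_n)$ is either contained in $gU_n$ or disjoint from $gU_n$ for almost all $n$. The group $G$ acts on $\Omega$ by left multiplication.

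By an \emph{expression}, we mean a sequence $Z=(Z_n)$ obtained by applying a fixed Boolean operation to $g_1U_n,\dots,g_kU_n$ for some fixed $g_1,\dots,g_k\in G$. To an expression $Z$, we associate the set
\[
[Z]=\{(x_n)\in\Omega:x_n\in Z_n\text{ for almost all }n\}.
\]
The map $Z\mapsto[Z]$ commutes with Boolean operations and with the action of $G$. Let $\C{A}$ be its image, and let $A=[(U_n)]$.

We claim that for every expression $Z$,
\begin{equation}\label{e:empty}
\text{if }[Z]=\emptyset,\text{ then }|Z_n\cap B(L_n^{1/4})|\le L_n^6\text{ for almost all }n.
\end{equation}
Indeed, call $x\in B(L_n^{1/4})$ \emph{bad} if $B(x,r_n)$ meets both $gU_n$ and its complement for some $g\in B(b_n)$. By (a), the number of bad vertices is at most $V(b_n)L_n^2V(r_n)=O(L_n^5\log L_n)$. If the conclusion of~\eqref{e:empty} fails, then for almost all $n$ we can choose $x_n\in Z_n\cap B(L_n^{1/4})$ that is not bad. Put $x_n=o$ for the other values of $n$. Since $b_n\to\infty$, the sequence $(x_n)$ belongs to $[Z]$. This proves the claim.

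For an expression $Z$, define
\[
\mu([Z])=\lim\nu_n(Z_n)\qquad\text{and}\qquad\kappa(Z)=\lim\frac{|\partial_{R_n}Z_n|}{m_n}.
\]
Applying~\eqref{e:empty} to the symmetric difference of two expressions and using (d), we see that $\mu$ is well defined. By (d), it is an invariant finitely additive probability measure on $\C{A}$ with $\mu(A)=1/2$. By (a), $\kappa$ is finite, and $\kappa((gU_n))\le1$ for all $g\in G$. If $(x_n)\in[Z]$, then $B(x_n,r_n)\subset Z_n$ for almost all $n$, by the definition of $\Omega$. The same applies to the complement of $Z$, so (b) shows that
\begin{equation}\label{e:min}
\text{if }\emptyset\ne[Z]\ne\Omega,\text{ then }\kappa(Z)\ge1.
\end{equation}

Let $\C{T}=\{[Z]:\kappa(Z)\le1\}$. This family contains all the translates of $A$, and we check that it satisfies the two conditions of Lemma~\ref{l:fixed}. For any two expressions $X$ and $Y$, counting edges gives
\[
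\kappa(X\cap Y)+\kappa(X\cup Y)\le\kappa(X)+\kappa(Y),
\]
and condition (i) follows from this and~\eqref{e:min}.

For (ii), suppose that $[X^1],[X^2],[X^3]$ shear $p_0,\dots,p_3\in\Omega$, where $\kappa(X^i)\le1$ for each $i$. Taking complements does not change $\kappa$, so we may assume that $[X^i]$ meets these four points in $\{p_0,p_i\}$. Consider the four disjoint expressions
\[
W^0=X^1\cap X^2\cap X^3\qquad\text{and}\qquad W^i=X^i\setminus\bigcup_{j\ne i}X^j\quad(i=1,2,3).
\]
The set $[W^i]$ contains $p_i$ and none of the other three points, so $\kappa(W^i)\ge1$ for $0\le i\le3$ by~\eqref{e:min}. An edge in the boundary of exactly one of the sets $W^i_n$ is in the boundary of at least one of the sets $X^j_n$. An edge joining two of the sets $W^i_n$ is in the boundary of exactly two of the sets $X^j_n$. Therefore
\[
4\le\sum_{i=0}^3\kappa(W^i)\le\sum_{j=1}^3\kappa(X^j)\le3,
\]
which is absurd.

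By Lemma~\ref{l:fixed}, the stabiliser $H$ of $A$ has some finite index $M$ in $G$. Fix a finite symmetric generating set $T$ of $H$. By~\eqref{e:empty}, there are arbitrarily large $n$ for which, dropping the subscript,
\begin{equation}\label{e:small}
|(U\triangle tU)\cap B(L^{1/4})|\le L^6\qquad\text{for all }t\in T.
\end{equation}
By (c), there are $x,y\in B(L^{o(1)})$ with $B(x,r')\subset U$ and $B(y,r')\cap U=\emptyset$. The quotient of $\Gamma$ by $H$ is connected and has $M$ vertices, so there is an $h\in H$ such that $hx$ is within distance $M$ of $y$. Then $B(y,r'-M)\subset hU\setminus U$.

We have $|h|\le|x|+|y|+M=L^{o(1)}$, and the word metric of a subgroup of finite index is comparable to that of $G$. So we can write $h=t_1\cdots t_q$ with $t_i\in T$ and $q=L^{o(1)}$. Setting $h_i=t_1\cdots t_{i-1}$, we have
\[
U\triangle hU\subset\bigcup_{i=1}^q h_i(U\triangle t_iU).
\]
Since $h_i^{-1}B(y,r')\subset B(L^{1/4})$ when $L$ is large,~\eqref{e:small} shows that each term of this union has at most $L^6$ vertices in $B(y,r')$. It follows that
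\[
\frac{L^8}{V(M)}\le\frac{V(r')}{V(M)}\le V(r'-M)\le qL^6=L^{6+o(1)}.
\]
This is false for large $L$, and the contradiction completes the proof.
\end{proof}

\section{Conclusion}\label{s:end}
Theorem~\ref{t:main} does not depend on the devil eating only one vertex at a time. If he eats $k$ vertices on each turn, then the proof of Proposition~\ref{p:reduce} goes through for every $p\ge2k/\eps$. It would be interesting to have an effective version of Theorem~\ref{t:thick}, since this would bound the power that the angel needs.

The main question left open is Conjecture~\ref{c:trans}. Propositions~\ref{p:reduce} and~\ref{p:long} and Lemma~\ref{l:main} use only bounded degrees, one-endedness, thickness and an isoperimetric inequality. The difficulty lies in proving thickness, where we relied on theorems about finitely generated groups. A natural first step would be to extend Lemma~\ref{l:fixed} to the automorphism groups of amenable vertex-transitive graphs.

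\begin{thebibliography}{99}

\bibitem{bb}
E.~Babson and I.~Benjamini, \emph{Cut sets and normed cohomology with applications to percolation}, Proc. Amer. Math. Soc. \textbf{127} (1999), 589--597.

\bibitem{bbns}
P.~Balister, B.~Bollob\'as, B.~Narayanan, and A.~Shaw, \emph{Catching a fast robber on the grid}, J. Combin. Theory Ser. A \textbf{152} (2017), 341--352.

\bibitem{bass}
H.~Bass, \emph{The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc. \textbf{25} (1972), 603--614.

\bibitem{bgt}
O.~Bensaid, A.~Genevois, and R.~Tessera, \emph{Coarse separation and splittings in hyperbolic groups}, Preprint, arXiv:2603.17852.

\bibitem{bcg}
E.~R. Berlekamp, J.~H. Conway, and R.~K. Guy, \emph{Winning ways for your mathematical plays}, vol.~2, Academic Press, 1982.

\bibitem{bl}
B.~Bollob\'as and I.~Leader, \emph{The angel and the devil in three dimensions}, J. Combin. Theory Ser. A \textbf{113} (2006), 176--184.

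\bibitem{bowditch}
B.~H. Bowditch, \emph{The angel game in the plane}, Combin. Probab. Comput. \textbf{16} (2007), 345--362.

\bibitem{chou}
C.~Chou, \emph{Elementary amenable groups}, Illinois J. Math. \textbf{24} (1980), 396--407.

\bibitem{conway}
J.~H. Conway, \emph{The angel problem}, Games of no chance, MSRI Publications, vol.~29, Cambridge University Press, 1996, pp.~3--12.

\bibitem{csc}
T.~Coulhon and L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem{dilworth}
R.~P. Dilworth, \emph{A decomposition theorem for partially ordered sets}, Ann. of Math. \textbf{51} (1950), 161--166.

\bibitem{dkl}
E.~A. Dinits, A.~V. Karzanov, and M.~V. Lomonosov, \emph{On the structure of a family of minimal weighted cuts in a graph}, Studies in discrete optimization, Nauka, 1976, pp.~290--306.

\bibitem{vddw}
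L.~van den Dries and A.~J. Wilkie, \emph{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra \textbf{89} (1984), 349--374.

\bibitem{dudley}
R.~M. Dudley, \emph{Central limit theorems for empirical measures}, Ann. Probab. \textbf{6} (1978), 899--929.

\bibitem{dunwoody}
M.~J. Dunwoody, \emph{Cutting up graphs}, Combinatorica \textbf{2} (1982), 15--23.

\bibitem{fi}
O.~N. Feldheim and I.~Israeli, \emph{The containment game: between the firefighter problem and Conway's angel problem}, Preprint, arXiv:2307.10081.

\bibitem{gacs}
P.~G\'acs, \emph{The angel wins}, Preprint, arXiv:0706.2817.

\bibitem{gromov}
M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

\bibitem{kloster}
O.~Kloster, \emph{A solution to the angel problem}, Theoret. Comput. Sci. \textbf{389} (2007), 152--161.

\bibitem{kutz}
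M.~Kutz, \emph{Conway's angel in three dimensions}, Theoret. Comput. Sci. \textbf{349} (2005), 443--451.

\bibitem{mathe}
A.~M\'ath\'e, \emph{The angel of power 2 wins}, Combin. Probab. Comput. \textbf{16} (2007), 363--374.

\bibitem{milnor}
J.~Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. \textbf{2} (1968), 447--449.

\bibitem{morris}
D.~W. Morris, \emph{Amenable groups that act on the line}, Algebr. Geom. Topol. \textbf{6} (2006), 2509--2518.

\bibitem{rosset}
S.~Rosset, \emph{A property of groups of non-exponential growth}, Proc. Amer. Math. Soc. \textbf{54} (1976), 24--26.

\bibitem{stallings}
J.~Stallings, \emph{Group theory and three-dimensional manifolds}, Yale University Press, 1971.

\bibitem{timar}
\'A.~Tim\'ar, \emph{Cutsets in infinite graphs}, Combin. Probab. Comput. \textbf{16} (2007), 159--166.

\bibitem{tits}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

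\end{thebibliography}

\end{document}
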